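\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the Jerrard--Seis theorems on Euler vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jerrard and Seis proved that a thin vortex filament in an ideal fluid follows the binormal curvature flow for as long as its vorticity stays concentrated near some curve of the right length. We give a short, self-contained proof of this result and of the fixed-time estimate behind it. Freezing the test tensor inside the Biot--Savart integral reduces that estimate to one explicit double integral over the curve. The argument needs neither singular integral theory nor tubular coordinates around the rough curve.
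\end{abstract}

\section{Introduction}

This paper concerns thin vortex filaments in a three-dimensional ideal fluid. Suppose that a velocity field $u$ has its vorticity concentrated at a small scale $\eps$ near a closed curve, and that it carries hardly more kinetic energy than this forces. There are two natural questions:
\begin{itemize}
\item how is the momentum flux $u\otimes u$ distributed, and
\item if an Euler flow remains in this regime, which law moves the curve?
\end{itemize}
Jerrard and Seis \cite{JSe} answered both under very weak hypotheses. After division by $|\log\eps|/4\pi$, the flux is close to the normal projection $I-\tau\otimes\tau$ carried by the curve, and the curve stays close to a binormal curvature flow. Their proof is the only one we know of. Our aim is to replace it by a simpler one.

Most of the work in \cite{JSe} goes into the first answer. There, $u$ is compared with a mollified Biot--Savart field $v$. The tensor $v\otimes v$ is evaluated by constructing a projection onto the rough curve in a tube of variable width, expanding $v$ pointwise in that tube, and applying the coarea formula. The cross term $v\otimes(u-v)$ is controlled by a second argument. It combines a Hahn--Banach representation of the flat norm, a weak-type multiplier theorem, interpolation, and $L^q$ bounds on $v$.

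We keep the comparison with $v$, but none of these steps. To test against a tensor $\phi$, we replace $\phi v$ by the field obtained when $\phi$ is evaluated at the source point of the Biot--Savart integral. This field is the Laplacian of an explicit potential, so the concentration hypothesis applies to it directly. Its pairings with $u$ and with $v$ are then given, up to a bounded error, by the same double line integral. One calculation thus yields the energy lower bound, the main term and the cross term. It also improves the dependence on the regularity parameter $K$ of the curve from $K^2$ to $K\log K$.

The following works are related to ours or supply ideas that we use.
\begin{itemize}
\item {\em The vortex filament conjecture.} The binormal law was derived formally by Da Rios \cite{DaRios}. Euler flows obeying it are known in symmetric settings, such as rings \cite{BCM} and helices \cite{DPMW}. For general curves, solutions have recently been constructed for the Gross--Pitaevskii equation \cite{PJMW}. For the Euler equations, persistence of concentration is open, and it is a hypothesis here as in \cite{JSe}.

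\item {\em Stability of the binormal curvature flow.} The passage from the first answer to the second rests on a vector field and a pointwise inequality found by Jerrard and Smets \cite{JSm}. Our dynamical argument follows \cite{JSm,JSe}. The inequality is quoted in \cite{JSe}; we include a short verification, so that no result of either paper is assumed.

\item {\em Double line integrals.} Writing the energy of a loop as a double integral goes back to Neumann's inductance formula; see \cite{OHara} for its logarithmic divergence, and \cite{Hudson} for an analogue for dislocations. Such an integral, split at the security radius, is already used in \cite{JSe} to bound $\|v\|_{L^2}$ from above. We extend this calculation to a two-sided estimate with tensor weights.

\item {\em Regularized kernels.} We regularize by replacing $|z|$ with $(|z|^2+\eps^2)^{1/2}$. This device and the associated mollifier are standard for Stokeslets \cite{CFM} and for dislocations \cite{CAWB}.
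\end{itemize}

Section \ref{S.setting} contains the definitions, the two theorems and the construction of our test field. In Section \ref{S.kernel} we compute the kernel of the double integral. The proofs are given in Section \ref{S.proofs}.

\section{Mathematical setting and results}\label{S.setting}

\subsection{Notation}

We write $A\lesssim B$ or $A=\bigO(B)$ if $|A|\le CB$. The constant $C$ is absolute, except in Section \ref{S.dynamics}. Matrices carry the Euclidean norm, and $A:B=\sum_{i,j}A_{ij}B_{ij}$. Integrals in $x$ extend over $\R^3$.

Let $\Gamma$ be a closed oriented Lipschitz curve of length $L$, with arclength parametrization $\gamma:\R/L\Z\to\R^3$ and tangent $\tau=\gamma'$. Integrals over $\Gamma$ are computed in this parametrization, and the vector measure $\mu_\Gamma$ is given by
\[
\int\xi\cdot d\mu_\Gamma=\int_0^L\xi(\gamma(s))\cdot\gamma'(s)\,ds .
\]
As in \cite{JSe}, the {\em security radius} $r(s)=r_\gamma(s)$ is the supremum of all $r>0$ such that, for $|h|\le L/2$,
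\begin{equation}\label{r.def}
\begin{aligned}
|\gamma(s+h)-\gamma(s)|&\ge r/2 &&\text{whenever } |h|\ge r,\\
|\gamma'(s+h)-\gamma'(s)|&\le |h|/r &&\text{for a.e.\ } |h|\le r .
\end{aligned}
\end{equation}
It is zero if there is no such $r$ or if $\gamma'(s)$ does not exist. We put $\kappa^*=1/r$ and measure the regularity of $\Gamma$ by
\[
K=K(\Gamma):=\|\kappa^*\|_{L^{1,\infty}}=\sup_{a>0}\,a\,\big|\{s:\kappa^*(s)\ge a\}\big| .
\]
This number is scale invariant, is finite for polygons, and is at least $2$ (see Section \ref{S.curves}).

For $u\in L^2(\R^3;\R^3)$, the distance of the vorticity from $\Gamma$ is measured by the {\em flat norm}
\[
\|\curl u-\mu_\Gamma\|_F:=\sup\left\{\int u\cdot\curl\xi\,dx-\int\xi\cdot d\mu_\Gamma\right\},
\]
where the supremum is over $\xi\in C^1_c(\R^3;\R^3)$ with $\|\curl\xi\|_{L^\infty}\le1$.

\subsection{Euler equations}

For $0<\eps<L/2$ we set $k_\eps=4\pi/\log(L/\eps)$ and consider the Euler equations on the time scale
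\[
k_\eps^{-1}\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad\nabla\cdot u=0 .
\]
Since our statements concern every time, a distributional solution in $L^\infty_tL^2_x$ is identified with its weakly continuous representative.

\begin{definition}
A {\em weak solution} is a weakly continuous map $u$ from $[0,T]$ to the divergence-free fields in $L^2(\R^3;\R^3)$ such that
\begin{equation}\label{weak}
\frac{d}{dt}\int\psi\cdot u\,dx=\int\partial_t\psi\cdot u+k_\eps\nabla\psi:u\otimes u\,dx
\end{equation}
in the sense of distributions, for all divergence-free $\psi\in C_c^\infty([0,T]\times\R^3;\R^3)$. It is {\em conservative} if $\|u(t)\|_{L^2}$ does not depend on $t$.
\end{definition}

\subsection{Binormal curvature flow}

Curves $\Gamma(t)$ of length $L$ form a smooth {\em binormal curvature flow} if they have arclength parametrizations $\gamma\in C^\infty([0,T]\times\R/L\Z;\R^3)$ with
\begin{equation}\label{bcf}
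\partial_t\gamma=\gamma'\times\gamma'' .
\end{equation}
Primes denote derivatives in $s$.

\subsection{Main results}

The concentration hypothesis is
\begin{equation}\label{conc}
\|\curl u-\mu_\Gamma\|_F\le\eps L,
\end{equation}
and the {\em excess} is
\[
\exc_\eps(u,\Gamma):=\frac{k_\eps}{2L}\int|u|^2\,dx-1 .
\]
The first result is Theorem 1 of \cite{JSe}, with $K\log K$ in place of $K^2$.

\begin{theorem}\label{T1}
Let $\Gamma$ be a closed oriented Lipschitz curve of length $L$ with $K=K(\Gamma)<\infty$. Let $0<\eps<L/2$, and let $u\in L^2(\R^3;\R^3)$ be divergence-free and satisfy \eqref{conc}. Then
\begin{equation}\label{lower}
0\le\exc_\eps(u,\Gamma)+\bigO(k_\eps K\log K),
\end{equation}
and for every $\phi\in W^{1,\infty}(\R^3;\R^{3\times3})$,
\begin{multline}\label{main}
\frac1L\left|k_\eps\int\phi:u\otimes u\,dx-\int_\Gamma\phi:(I-\tau\otimes\tau)\,d\Ha^1\right|\\
\le4\|\phi\|_{L^\infty}\exc_\eps(u,\Gamma)
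+\bigO\Big(k_\eps K\log K\,\big(\|\phi\|_{L^\infty}+L\|\nabla\phi\|_{L^\infty}\big)\Big).
\end{multline}
\end{theorem}

The second result is Theorem 2 of \cite{JSe}. We write its hypotheses in scale-invariant form and collect all the bounds in one number $M$.

\begin{theorem}\label{T2}
Let $\{\Gamma(t)\}_{t\in[0,T]}$ be a smooth binormal curvature flow of length $L$ with
\begin{equation}\label{bounds}
L^3\|\partial_s^4\gamma\|_{L^\infty}\le M,\qquad\inf_{t,s}r_{\gamma(t,\cdot)}(s)\ge L/M,\qquad T\le ML^2 .
\end{equation}
Let $0<\eps<L/2$, and let $u$ be a conservative weak solution with
\[
\|\curl u(0)-\mu_{\Gamma(0)}\|_F\le\eps L,\qquad\exc_\eps(u(0),\Gamma(0))\le Mk_\eps .
\]
Suppose that for each $t\in[0,T]$ there is a closed Lipschitz curve $\Lambda(t)$ of length $L$, with arclength parametrization $\lambda(t,\cdot)$, such that
\[
\|\curl u(t)-\mu_{\Lambda(t)}\|_F\le\eps L,\qquad K(\Lambda(t))\le M .
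\]
Then there are $C',\eps_0>0$, depending only on $M$, and $\bar\sigma:[0,T]\to\R/L\Z$ such that for all $t\in[0,T]$,
\begin{equation}\label{est.tangent}
\left(\frac1L\int_0^L|\lambda'(t,s)-\gamma'(t,s+\bar\sigma(t))|^2\,ds\right)^{1/2}\le C'k_\eps^{1/2},
\end{equation}
and, if $\eps\le\eps_0L$,
\begin{equation}\label{est.position}
\frac1L\max_s|\lambda(t,s)-\gamma(t,s+\bar\sigma(t))|\le C'k_\eps^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The smallness of $\eps/L$ in \eqref{est.position} is not displayed in the statement in the arXiv version of \cite{JSe}. It is assumed in the proof there, and it cannot be dropped. Indeed, by Stokes' theorem a circle of length $1$ has flat norm at most $1/4\pi$. For $1/4\pi\le\eps<1/2$, all hypotheses therefore hold, with an absolute $M$, if $L=T=1$, $u\equiv0$, $\Gamma(t)$ is a translating circle, and $\Lambda(t)$ is a congruent circle arbitrarily far away.
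\end{remark}

\begin{remark}
Both theorems are invariant under replacing $\gamma$, $u$, $\phi$, $\eps$ by $L^{-1}\gamma(L^2t,Ls)$, $Lu(L^2t,Lx)$, $\phi(Lx)$, $\eps/L$, and rescaling $\lambda$ like $\gamma$. From now on we take $L=1$.
\end{remark}

\subsection{Method of this paper}

Let $\Gamma$, $\eps$ and $u$ be as in Theorem \ref{T1}, and write $\mu=\mu_\Gamma$. We use the kernels
\begin{gather*}
B(z)=\frac{(|z|^2+\eps^2)^{1/2}}{8\pi},\qquad
G=\Delta B=\frac{2|z|^2+3\eps^2}{8\pi(|z|^2+\eps^2)^{3/2}},\\
\rho=-\Delta G=\frac{15\,\eps^4}{8\pi(|z|^2+\eps^2)^{7/2}} .
\end{gather*}
Thus $G$ is a regularized Newtonian potential. Polar coordinates give $\int\rho\,dz=1$ and $\int|z|\rho\,dz=\eps$. Homogeneity in $(z,\eps)$ gives
\begin{equation}\label{B.est}
|\nabla^jB(z)|\lesssim(|z|^2+\eps^2)^{(1-j)/2},\qquad j=1,2,3 .
\end{equation}
The comparison field is
\[
v(x)=\curl(G*\mu)(x)=\int_0^1\nabla G(x-\gamma(s))\times\gamma'(s)\,ds .
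\]
It is divergence-free, and it lies in $L^2$ because $\nabla G$ does. Since $\Gamma$ is closed, we have $\nabla\cdot\mu=0$ and hence $\curl v=\rho*\mu$.

For a bounded continuous matrix field $\phi$, our substitute for $\phi v$ is
\[
v_\phi(x)=\int_0^1\phi(\gamma(s))\big(\nabla G(x-\gamma(s))\times\gamma'(s)\big)\,ds .
\]
Note that $v_I=v$. As $\phi$ is no longer evaluated at $x$, we have
\begin{equation}\label{F.def}
v_\phi=\Delta F_\phi,\qquad F_\phi(x)=\int_0^1\phi(\gamma(s))\big(\nabla B(x-\gamma(s))\times\gamma'(s)\big)\,ds .
\end{equation}
This leads to the only asymptotic formula that we need.

\begin{prop}\label{P}
For both $U=u$ and $U=v$,
\[
\int U\cdot v_\phi\,dx=\frac1{k_\eps}\int_\Gamma\phi:(I-\tau\otimes\tau)\,d\Ha^1+\bigO\big(K\log K\,\|\phi\|_{L^\infty}\big).
\]
\end{prop}

Theorem \ref{T1} follows by expanding a square, because the kernel of $\phi v-v_\phi$ is one order less singular than that of $v$. Theorem \ref{T2} then follows from Gr\"onwall's inequality, applied to the pairing of the vorticity with an extension of the tangent of $\Gamma(t)$.

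\section{The interaction kernel: Why the normal projection appears}\label{S.kernel}

We will see that, up to a bounded error, $\int U\cdot\Delta F_\phi\,dx$ equals $-\int\curl F_\phi\cdot d\mu$. Let us compute the latter. With $e_1,e_2,e_3$ the standard basis, define the matrix
\[
N(z,p,\tau)=\sum_{i,j}\partial_i\partial_jB(z)\,(e_i\times p)\otimes(e_j\times\tau).
\]
Write $\curl F=\sum_ie_i\times\partial_iF$ and use $-p\cdot(e_i\times y)=(e_i\times p)\cdot y$. Then \eqref{F.def} gives
\begin{equation}\label{neumann}
-\int\curl F_\phi\cdot d\mu=\int_0^1\phi(\gamma(s)):J(s)\,ds,
\end{equation}
where
\[
J(s)=\int_{-1/2}^{1/2}N\big(\gamma(s+h)-\gamma(s),\gamma'(s+h),\gamma'(s)\big)\,dh .
\]
The kernel is linear in $p$, and by \eqref{B.est}, for $|\tau|=1$,
\begin{equation}\label{N.est}
|N|\lesssim|p|\,|z|^{-1},\qquad|\nabla_zN|\lesssim|p|\,|z|^{-2}.
\end{equation}

On a straight line with unit tangent $\tau$ it is explicit. We have
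\[
8\pi\nabla^2B(h\tau)=\frac{I}{(h^2+\eps^2)^{1/2}}-\frac{h^2\,\tau\otimes\tau}{(h^2+\eps^2)^{3/2}} .
\]
The second term contributes nothing to $N$, because $\tau\times\tau=0$. Since $\sum_i(e_i\times\tau)\otimes(e_i\times\tau)=I-\tau\otimes\tau$, we obtain
\begin{equation}\label{line}
N(h\tau,\tau,\tau)=\frac{I-\tau\otimes\tau}{8\pi(h^2+\eps^2)^{1/2}} .
\end{equation}
The numerator is the projection in Theorem \ref{T1}, and integration in $h$ produces the factor $|\log\eps|/4\pi=1/k_\eps$.

\section{Proofs}\label{S.proofs}

\subsection{Curves with $K<\infty$}\label{S.curves}

First, $r(s)\le1/2$. For if \eqref{r.def} held with some $r>1/2$, we would get
\[
1=\left|\int_{-1/2}^{1/2}\big(\gamma'(s)-\gamma'(s+h)\big)\,dh\right|\le\frac1{4r}<1 .
\]
Hence $\kappa^*\ge2$ and $K\ge2$. Next, when $r(s)>0$, passing to the supremum shows that \eqref{r.def} holds with $r=r(s)$. Integrating its second line gives
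\begin{equation}\label{taylor}
|\gamma(s+h)-\gamma(s)-h\gamma'(s)|\le\frac{h^2}{2r(s)}\le\frac{|h|}2\qquad\text{for }|h|\le r(s).
\end{equation}
Together with the first line, this yields
\begin{equation}\label{chord}
|\gamma(s+h)-\gamma(s)|\ge\tfrac12\min\{|h|,r(s)\}\qquad\text{for }|h|\le\tfrac12 .
\end{equation}
The number $K$ enters only through the next lemma. Its first part is the density bound of \cite{JSe} in integrated form.

\begin{lemma}\label{L.curve}
For every $x\in\R^3$ and every nonincreasing $g\ge0$,
\begin{equation}\label{density}
\int_0^1g(|x-\gamma(s)|)\,ds\le4K\int_0^\infty g(a)\,da .
\end{equation}
Moreover, $\int_0^1\log\kappa^*\,ds\le1+\log K$.
\end{lemma}

\begin{proof}
By the layer-cake formula, \eqref{density} reduces to the bound $|A|\le4Ka$ for $A=\{s:|x-\gamma(s)|<a\}$. If $r\le4a$ on $A$, this follows from the definition of $K$. Otherwise pick $s\in A$ with $r(s)>4a$. By \eqref{chord}, $s+h\in A$ forces $|h|<4a$, so $|A|\le8a\le4Ka$. Finally,
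\[
\int_0^1\log\kappa^*\,ds=\int_0^\infty|\{\kappa^*>e^a\}|\,da\le\int_0^\infty\min\{1,Ke^{-a}\}\,da=1+\log K .\qedhere
\]
\end{proof}

\subsection{Testing the flat norm with a Laplacian}

\begin{lemma}\label{L.flat}
Let $F$ be a smooth vector field such that $(1+|x|)^j|\nabla^jF|$ is bounded for $j=0,1,2$. Then, for $U=u$ and $U=v$,
\[
\int U\cdot\Delta F\,dx=-\int\curl F\cdot d\mu+\bigO\big(\eps\|\nabla^2F\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
A standard cutoff at radius $a$ changes $\nabla^2F$ by at most a constant times $|x|^{-2}\mathbf 1_{\{|x|\ge a\}}$. This tends to zero in $L^2$ and in $L^\infty$ as $a\to\infty$, so we may assume that $F$ has compact support.

Put $\xi=-\curl F$. Since $\Delta F=\curl\xi+\nabla(\nabla\cdot F)$ and $\nabla\cdot U=0$, the left-hand side equals $\int U\cdot\curl\xi\,dx$. For $U=u$ the claim is now \eqref{conc}. For $U=v$ this integral equals $\int(\rho*\xi)\cdot d\mu$, and
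\[
\|\rho*\xi-\xi\|_{L^\infty}\le\|\nabla\xi\|_{L^\infty}\int|z|\rho\,dz=\eps\|\nabla\xi\|_{L^\infty}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $w=u-v$. Then $|w|^2=|u|^2-v\cdot(2u-v)$, and Proposition \ref{P} with $\phi=I$ gives
\begin{equation}\label{w.est}
k_\eps\|w\|_{L^2}^2=2\exc_\eps(u,\Gamma)+\bigO(k_\eps K\log K).
\end{equation}
This proves \eqref{lower}.

Now put $\alpha=\|\phi\|_{L^\infty}$ and $\beta=\|\nabla\phi\|_{L^\infty}$. We will show that
\begin{equation}\label{goal}
\left|\int\phi:u\otimes u\,dx-\frac1{k_\eps}\int_\Gamma\phi:(I-\tau\otimes\tau)\,d\Ha^1\right|
\le2\alpha\|w\|_{L^2}^2+\bigO\big((\alpha+\beta)K\log K\big),
\end{equation}
which gives \eqref{main} by \eqref{w.est}. Replacing $\phi$ by its symmetric part preserves the left-hand side of \eqref{goal} and does not increase $\alpha$ or $\beta$. So let $\phi$ be symmetric. With $R=\phi v-v_\phi$ and $2u-v=v+2w$, we have
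\begin{equation}\label{square}
\phi:u\otimes u=v_\phi\cdot(2u-v)+\phi:w\otimes w+2R\cdot w+R\cdot v .
\end{equation}
By Proposition \ref{P}, the first term on the right integrates to the main term in \eqref{goal}, with error $\bigO(\alpha K\log K)$. The second contributes at most $\alpha\|w\|_{L^2}^2$.

The integrand defining $R(x)$ contains the factor $\phi(x)-\phi(\gamma(s))$. Hence, by \eqref{B.est},
\[
|R(x)|\lesssim\int_0^1H(x-\gamma(s))\,ds,\qquad H(z)=\frac{\min\{\alpha,\beta|z|\}}{|z|^2}\le\frac{\sqrt{\alpha\beta}}{|z|^{3/2}} .
\]
As $\|H\|_{L^2}^2=8\pi\alpha\beta$, Minkowski's inequality gives $\|R\|_{L^2}\lesssim\sqrt{\alpha\beta}$, and therefore
\[
2\int|R||w|\,dx\le\alpha\|w\|_{L^2}^2+\bigO(\beta).
\]
For the last term in \eqref{square}, note that $\int|x-y|^{-3/2}|x-y'|^{-2}\,dx$ converges for $y\ne y'$. By scaling it equals $C|y-y'|^{-1/2}$. Thus
\[
\int|R||v|\,dx\lesssim\sqrt{\alpha\beta}\int_0^1\!\!\int_0^1\frac{ds\,ds'}{|\gamma(s)-\gamma(s')|^{1/2}}\lesssim K\sqrt{\alpha\beta},
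\]
where we used \eqref{density} with $g(a)=a^{-1/2}\mathbf 1_{\{a\le1\}}$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{T2}}\label{S.dynamics}

In this subsection, implicit constants may depend on $M$. By \eqref{r.def} and \eqref{bounds}, $|\gamma''|\le M$. Also $|\gamma'''|\le M$, since $\gamma'''$ has mean zero. Put $\delta=1/(16M)$ and $d=d(t,x)=\dist(x,\Gamma(t))$.

If $d<2\delta$, then $x$ has a unique nearest point $\gamma(t,\zeta(t,x))$ on $\Gamma(t)$. Indeed, by \eqref{chord}, two nearest points are joined by an arc shorter than $8\delta$. On this arc $|x-\gamma|<10\delta<1/M$, so $|x-\gamma|^2$ is strictly convex in $s$, and the two points coincide. From here on, $\gamma$ and its derivatives are evaluated at $(t,\zeta)$, and
\[
n=x-\gamma,\qquad\tau=\gamma',\qquad b=\gamma'\times\gamma'',\qquad m=(1-n\cdot\gamma'')^{-1}\in[\tfrac89,\tfrac87].
\]
Note that $\gamma''$, $b$ and $b'=\gamma'\times\gamma'''$ are orthogonal to $\tau$. The implicit function theorem, applied to $n\cdot\tau=0$, shows that $\zeta$ is smooth. Differentiating $n\cdot\tau=0$ and $d^2=|n|^2$, and using \eqref{bcf}, we find
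\begin{equation}\label{zeta}
\nabla\zeta=m\tau,\qquad\partial_t\zeta=m\,n\cdot b',\qquad\nabla\frac{d^2}2=n,\qquad\partial_t\frac{d^2}2=-n\cdot b .
\end{equation}

Fix a smooth $\theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[3/2,\infty)$. Following \cite{JSm}, up to the choice of profile, we define
\[
X=f\tau,\qquad f=(1-d^2/2)\,\theta(d/\delta),
\]
with $X=0$ for $d\ge2\delta$. Then $X\in C_c^\infty([0,T]\times\R^3;\R^3)$. By \eqref{zeta}, the spatial derivatives of $X$ up to order three, and $\nabla\partial_tX$, involve at most four $s$-derivatives of $\gamma$. They are therefore $\bigO(1)$.

Let $e$ be a unit vector and $\eta=e-\tau$. Since $e\cdot\tau=1-|\eta|^2/2$, we have
\begin{equation}\label{coercive}
1-X\cdot e\ge\begin{cases}(d^2+|\eta|^2)/4&\text{if }d<\delta,\\ \delta^2/2&\text{if }d\ge\delta .\end{cases}
\end{equation}
The next inequality is due to Jerrard and Smets \cite{JSm}.

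\begin{lemma}\label{L.X}
For every $(t,x)$ and every unit vector $e$,
\[
\big|e\cdot\partial_tX-\nabla(\curl X):e\otimes e\big|\lesssim1-X\cdot e .
\]
\end{lemma}

\begin{proof}
For $d\ge\delta$ this is clear from \eqref{coercive}. Let $d<\delta$, so that $f=1-d^2/2$, and put $q=d+|\eta|$. By \eqref{coercive}, it suffices to show that both terms on the left equal
\begin{equation}\label{common}
n\cdot b+\eta\cdot b'+\bigO(q^2).
\end{equation}
From \eqref{zeta},
\[
\partial_tX=(n\cdot b)\,\tau+f\big(b'+(\partial_t\zeta)\gamma''\big),\qquad\curl X=\tau\times n+fm\,b .
\]
We have $e\cdot b'=\eta\cdot b'$, $e\cdot\gamma''=\eta\cdot\gamma''$ and $\partial_t\zeta=\bigO(q)$. So $e\cdot\partial_tX$ has the form \eqref{common}.

For the other term, let $D=e\cdot\nabla$. Then
\begin{equation}\label{Dzeta}
D\zeta=m\,e\cdot\tau=1+\bigO(q).
\end{equation}
Hence $Dn=e-(D\zeta)\tau$, $Dm=m^2\big(Dn\cdot\gamma''+(D\zeta)\,n\cdot\gamma'''\big)$ and $Df=-n\cdot e$ are all $\bigO(q)$. Now
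\[
D(\curl X)=(D\zeta)\big(\gamma''\times n+fm\,b'\big)+\big[\tau\times Dn+D(fm)\,b\big].
\]
The square bracket is $\bigO(q)$ and orthogonal to $\tau$, so its product with $e=\tau+\eta$ is $\bigO(q^2)$. Moreover, $e\cdot(\gamma''\times n)=n\cdot b+\bigO(q^2)$ and $e\cdot b'=\eta\cdot b'$ are both $\bigO(q)$, while $D\zeta$ and $fm$ are $1+\bigO(q)$. So $e\cdot D(\curl X)$ also has the form \eqref{common}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider
\[
E(t)=1-\int u\cdot\curl X\,dx,\qquad E_\Lambda(t)=\int_0^1\big(1-X(t,\lambda)\cdot\lambda'\big)\,ds\ge0 .
\]
The flat norm hypotheses give $E=E_\Lambda+\bigO(\eps)$. They also give $E(0)=\bigO(\eps)$, because $X=\gamma'$ on $\Gamma(0)$. Conservation of energy gives $\exc_\eps(u(t),\Lambda(t))\le Mk_\eps$.

By \eqref{weak} with $\psi=\curl X$, the function $E$ is Lipschitz. We evaluate the linear term in \eqref{weak} by the flat norm hypothesis. We evaluate the quadratic term by Theorem \ref{T1} for the curve $\Lambda(t)$ and the trace-free field $\phi=\nabla(\curl X)$. Since $\eps\lesssim k_\eps$, we obtain, for a.e.\ $t$,
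\[
\frac{dE}{dt}=-\int_0^1\Big(\lambda'\cdot\partial_tX-\nabla(\curl X):\lambda'\otimes\lambda'\Big)\,ds+\bigO(k_\eps),
\]
with the derivatives of $X$ taken at $(t,\lambda(t,s))$. Lemma \ref{L.X} bounds the integral by $\bigO(E_\Lambda)$, so $dE/dt\le CE+Ck_\eps$. Gr\"onwall's inequality now yields
\begin{equation}\label{E.est}
E_\Lambda(t)\lesssim k_\eps\qquad\text{for all }t\in[0,T].
\end{equation}

Fix $t$ and omit it from the notation. The function $d(\lambda(s))$ is $1$-Lipschitz. If it reached $\delta$, it would be at least $\delta/2$ on an interval of length $\delta$, and \eqref{coercive} would give $E_\Lambda\ge\delta^3/16$. By \eqref{E.est}, this is impossible once $\eps\le\eps_0(M)$. For larger $\eps$, only \eqref{est.tangent} is claimed, and it holds because its left-hand side is at most $2$.

So assume that $d<\delta$ on $\Lambda$. Let $\sigma:[0,1]\to\R$ be a continuous lift of $\zeta\circ\lambda$, and put
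\[
\bar\sigma=\sigma(0),\qquad q(s)=|\lambda(s)-\gamma(\sigma(s))|+|\lambda'(s)-\gamma'(\sigma(s))| .
\]
By \eqref{coercive} and \eqref{E.est}, $\|q\|_{L^2}\lesssim k_\eps^{1/2}$. By \eqref{Dzeta} with $e=\lambda'$, we have $\sigma'=1+\bigO(q)$ a.e., and so $|\sigma(s)-s-\bar\sigma|\lesssim k_\eps^{1/2}$. As $\gamma$ and $\gamma'$ are Lipschitz, it follows that
\[
\|\lambda-\gamma(\cdot+\bar\sigma)\|_{H^1(0,1)}\lesssim k_\eps^{1/2}.
\]
This contains \eqref{est.tangent}, and it implies \eqref{est.position} because $H^1(0,1)\subset L^\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

By \eqref{B.est}, Lemma \ref{L.flat} applies to $F_\phi$. By \eqref{B.est} and \eqref{density},
\[
\|\nabla^2F_\phi\|_{L^\infty}\lesssim\|\phi\|_{L^\infty}\sup_x\int_0^1\frac{ds}{|x-\gamma(s)|^2+\eps^2}\lesssim\frac K\eps\|\phi\|_{L^\infty}.
\]
Together with \eqref{neumann}, this gives, for $U=u$ and $U=v$,
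\[
\int U\cdot v_\phi\,dx=\int_0^1\phi(\gamma(s)):J(s)\,ds+\bigO\big(K\|\phi\|_{L^\infty}\big).
\]
In view of the second part of Lemma \ref{L.curve}, it remains to prove that
\begin{equation}\label{J.est}
J(s)=\frac{|\log\eps|}{4\pi}\big(I-\gamma'(s)\otimes\gamma'(s)\big)+\bigO\big(K(1+\log\kappa^*(s))\big)
\end{equation}
whenever $r=r(s)>0$, which is the case for a.e.\ $s$. Write $\tau=\gamma'(s)$ and $z=\gamma(s+h)-\gamma(s)$. We split the integral defining $J(s)$ at $|h|=r$.

For $|h|\ge r$ we have $r/2\le|z|\le1/2$. We use \eqref{N.est}, and \eqref{density} with $g(a)=\mathbf 1_{\{a\le1/2\}}/\max\{a,r/2\}$. This part of $J(s)$ is then $\bigO\big(K(1+\log(1/r))\big)$.

For $|h|<r$, \eqref{taylor} shows that the segment from $h\tau$ to $z$ stays at distance at least $|h|/2$ from the origin. Hence \eqref{N.est}, \eqref{taylor} and \eqref{r.def} give
\[
\big|N(z,\gamma'(s+h),\tau)-N(h\tau,\tau,\tau)\big|\lesssim\frac1{h^2}\cdot\frac{h^2}r+\frac1{|h|}\cdot\frac{|h|}r\lesssim\frac1r .
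\]
By \eqref{line}, this part of $J(s)$ therefore equals
\[
\frac{\arsinh(r/\eps)}{4\pi}\,(I-\tau\otimes\tau)+\bigO(1).
\]
Finally, $\log(r/\eps)\le\arsinh(r/\eps)\le\log(1+2r/\eps)\le\log(2/\eps)$, whatever the relative size of $r$ and $\eps$. Thus $\arsinh(r/\eps)=|\log\eps|+\bigO(1+\log(1/r))$, and \eqref{J.est} follows. \qed

\begin{thebibliography}{99}

\bibitem{BCM} D.~Benedetto, E.~Caglioti and C.~Marchioro, On the motion of a vortex ring with a sharply concentrated vorticity, {\em Math. Methods Appl. Sci.} 23 (2000), 147--168.

\bibitem{CAWB} W.~Cai, A.~Arsenlis, C.~R.~Weinberger and V.~V.~Bulatov, A non-singular continuum theory of dislocations, {\em J. Mech. Phys. Solids} 54 (2006), 561--587.

\bibitem{CFM} R.~Cortez, L.~Fauci and A.~Medovikov, The method of regularized Stokeslets in three dimensions: analysis, validation, and application to helical swimming, {\em Phys. Fluids} 17 (2005), 031504.

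\bibitem{DaRios} L.~S.~Da Rios, Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque, {\em Rend. Circ. Mat. Palermo} 22 (1906), 117--135.

\bibitem{DPMW} J.~D\'avila, M.~del Pino, M.~Musso and J.~Wei, Travelling helices and the vortex filament conjecture in the incompressible Euler equations, {\em Calc. Var. Partial Differential Equations} 61 (2022), 119.

\bibitem{PJMW} M.~del Pino, R.~Juneman, M.~Musso and J.~Wei, On the vortex filament conjecture for the Gross--Pitaevskii equation, arXiv:2609.13078.

\bibitem{Hudson} T.~Hudson, An existence result for Discrete Dislocation Dynamics in three dimensions, arXiv:1806.00304.

\bibitem{JSe} R.~L.~Jerrard and C.~Seis, On the vortex filament conjecture for Euler flows, {\em Arch. Ration. Mech. Anal.} 224 (2017), 135--172; arXiv:1603.00227.

\bibitem{JSm} R.~L.~Jerrard and D.~Smets, On the motion of a curve by its binormal curvature, {\em J. Eur. Math. Soc.} 17 (2015), 1487--1515.

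\bibitem{OHara} J.~O'Hara, Regularization of self inductance, arXiv:1804.11098.

\end{thebibliography}

\end{document}
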